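\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact Orthogonality Edges in Quantum Work Statistics at Finite Tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bias quench in the spin-boson model removes the elastic line from the work distribution and leaves a many-body edge. We determine this edge rigorously for arbitrary nonzero tunnelling, arbitrary coupling $\alpha$, and arbitrary nonzero biases. For bath exponents $s>1/2$, the Laplace transform of the work distribution is an independent-boson factor, fixed by the change of magnetization, times a remainder that converges to a positive constant. In the Ohmic case the elastic and continuum exponents therefore coincide, $\theta_Z=\theta_C=\frac{\alpha}{2}(m_f-m_i)^2$, and the two amplitudes have a universal ratio. We also obtain the scaling function at a finite infrared cutoff. For exponents below one, it forces power-law fits of the continuum to overestimate the exponent, producing a separation of the sign recently found by exact diagonalization. Sub-Ohmic baths give an essential singularity, whose exponential rate we find for all $0<s<1$ and whose prefactor we determine, up to the same constant, for $s>1/2$. The value $s=1/2$ is sharp: at and below it the remainder diverges at an explicit rate set by the static susceptibilities. These results also fix the sampling cost of Jarzynski-type averages.
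\end{abstract}

\maketitle

\paragraph*{Introduction.---}
After a sudden quench from a ground state, the two-measurement work distribution~\cite{Talkner} is the spectral distribution of the initial state with respect to the final Hamiltonian. For an impurity in a gapless reservoir, its threshold is governed by the orthogonality catastrophe and the x-ray edge singularity~\cite{Anderson,Nozieres,Schotte,Silva}. Two observables describe this threshold: the elastic weight, which vanishes with the infrared cutoff, and the continuum weight at small excess work. Both are elementary for a static spin in an oscillator bath. A tunnelling spin is harder, because it responds to the soft modes that the quench displaces.

Rahman, Noman, Zangi, and Haddadi recently studied a bias inversion in the spin-boson model~\cite{Rahman}. For a static Ohmic cloud, the elastic exponent $\theta_Z$ and the continuum exponent $\theta_C$ both equal $2\alpha$. At finite tunnelling, their exact diagonalization gave $\theta_C>\theta_Z$. They regarded this as a finite-energy crossover and left the asymptotic edge undetermined.

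There is a well-founded expectation for the Ohmic exponent. Numerical renormalization-group studies of fermionic impurities relate overlaps and spectral edges to the displaced charge~\cite{Weichselbaum,Munder}. For the spin-boson scaling limit with $\alpha<1$, Lukyanov argued that the exponent is $\frac{\alpha}{2}(m_f-m_i)^2$, where $m_{i,f}$ are the ground-state magnetizations, and that the imaginary-time amplitude approaches a pure power law~\cite{Lukyanov}. He checked this in perturbation theory and at the Toulouse point, and noted that a proof was lacking. Pelwan and Snyman used a coherent-state expansion to relate the long-time echo, including its amplitude, to the ground-state overlap when the final tunnelling vanishes~\cite{Pelwan}. Most recently, Nghiem \emph{et al.} obtained the exponent $\alpha/2$ for a quench from infinite to zero bias at $\alpha<1$, by a phase-shift argument and the time-dependent numerical renormalization group~\cite{Nghiem}.

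This Letter proceeds in three steps. First, we prove the expected Ohmic law, with its amplitude relation, at finite bandwidth and at every coupling, including $\alpha\ge1$. Second, we derive the finite-cutoff scaling function and show that it separates the fitted exponents although the true ones agree. Third, we treat sub-Ohmic baths, which lie outside the phase-shift description, and find a change of behavior at $s=1/2$. The results follow from an exact factorization and an energy inequality. Complete proofs are given in the Supplemental Material (SM).

\paragraph*{Model and work distribution.---}
The Hamiltonian is~\cite{Leggett}
\begin{equation}
H(\epsilon)=\frac{\epsilon}{2}\sigma_z+\frac{\Delta}{2}\sigma_x+\sum_k\omega_kb_k^\dagger b_k+\sigma_z\sum_kg_k(b_k^\dagger+b_k).
\end{equation}
We use the normalization of Ref.~\cite{Rahman},
\begin{equation}
2\sum_kg_k^2\delta(\omega-\omega_k)=J_s(\omega)=\alpha\omega_c^{1-s}\omega^se^{-\omega/\omega_c},
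\end{equation}
and decouple all modes below an infrared cutoff $\lambda\equiv\omega_{\rm IR}$. The parameters $\alpha,s,\omega_c>0$ and $\Delta\ne0$ are arbitrary. The bias jumps between two distinct nonzero values $\epsilon_i$ and $\epsilon_f$.

Let $E_\lambda(\epsilon)$ be the ground-state energy. The magnetization and susceptibility are
\begin{equation}
m=2\,\partial_\epsilon E_\lambda=\langle\sigma_z\rangle,\qquad \chi=-\partial_\epsilon m .
\end{equation}
We write $\delta_\lambda=m_f-m_i$ at cutoff $\lambda$. In the asymptotic formulas below, $m_{i,f}$ and $\chi_{i,f}$ are taken at $\lambda=0$.

The excess work is $\Omega=W-(E_f-E_i)\ge0$. Its distribution $P_\lambda$ has Laplace transform
\begin{equation}
L_\lambda(\tau)=\langle\Psi_i|e^{-\tau(H_f-E_f)}|\Psi_i\rangle ,
\end{equation}
where $\Psi_{i,f}$ denote the two ground states. The elastic weight is $Z_{\rm el}(\lambda)=|\langle\Psi_f|\Psi_i\rangle|^2=L_\lambda(\infty)$, and $C_\lambda(\Omega)$ is the weight of the interval $(0,\Omega)$. As $\lambda\to0$, $P_\lambda$ converges to a probability distribution (SM, Sec.~D), for which we write $L$ and $C$ without a subscript. The symbol $\simeq$ means that the ratio of the two sides tends to one.

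Tunnelling is needed for the threshold to carry any weight. At $\Delta=0$ the spin is conserved, and an inversion $-\epsilon_0\to\epsilon_0$ gives a single line at $\Omega=\epsilon_0$. The independent-boson formulas then describe only the bath clouds.

\paragraph*{Exact orthogonality edge at finite tunnelling.---}
Define the remainder $R_\lambda(\tau)$ by
\begin{equation}
L_\lambda(\tau)=R_\lambda(\tau)\exp\!\left[-\frac{\delta_\lambda^2}{2}\int_\lambda^\infty\!\dd\omega\,\frac{J_s(\omega)}{\omega^2}(1-e^{-\omega\tau})\right].
\label{eq:fact}
\end{equation}
The exponential is the independent-boson result, with the spin jump $2$ replaced by $\delta_\lambda$. Our central result is that, for every $s>1/2$,
\begin{equation}
\lim_{\lambda\to0,\ \tau\to\infty}R_\lambda(\tau)=R,\qquad 0<R<\infty .
\label{eq:main}
\end{equation}
The limit is joint: it holds whatever the behavior of $\lambda\tau$, and it includes $\lambda=0$ and $\tau=\infty$. The constant $R$ depends on the model parameters and is given as an overlap in Eq.~\eqref{eq:R}.

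Introduce
\begin{equation}
\theta=\frac{\alpha}{2}(m_f-m_i)^2>0 .
\label{eq:theta}
\end{equation}
For an Ohmic bath, the cases $\tau=\infty$ and $\lambda=0$ of Eq.~\eqref{eq:main} give
\begin{align}
Z_{\rm el}(\lambda)&\simeq R\,e^{\gamma_E\theta}(\lambda/\omega_c)^\theta &&(\lambda\to0),\label{eq:Zohm}\\
C(\Omega)&\simeq\frac{R}{\Gamma(1+\theta)}(\Omega/\omega_c)^\theta &&(\Omega\to0),\label{eq:Cohm}
\end{align}
where $\gamma_E$ is Euler's constant. Hence
\begin{equation}
\theta_Z=\theta_C=\theta,\qquad
\lim_{\Omega\to0}\frac{C(\Omega)}{Z_{\rm el}(\Omega)}=\frac{e^{-\gamma_E\theta}}{\Gamma(1+\theta)} .
\label{eq:ratio}
\end{equation}
No logarithmic factor multiplies either power law. Ground-state data thus determine both the exponent and the absolute weight of the threshold continuum.

For the inversion of Ref.~\cite{Rahman}, $\theta=2\alpha\,m(\epsilon_0)^2$, and
\begin{equation}
2\alpha\,\frac{\epsilon_0^2}{\epsilon_0^2+\Delta^2}\le\theta<2\alpha .
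\label{eq:bounds}
\end{equation}
Tunnelling lowers both exponents by the same amount.

\paragraph*{Finite cutoff: from one exponent to an apparent separation.---}
A finite-bath calculation measures $C_\lambda$ at a finite ratio $x=\Omega/\lambda$. Because the limit~\eqref{eq:main} is joint, it also controls this regime. For the Ohmic bath,
\begin{equation}
\lim_{\lambda\to0}\frac{C_\lambda(x\lambda)}{Z_{\rm el}(\lambda)}=F(x)-1,
\label{eq:scaling}
\end{equation}
locally uniformly in $x$. Here $F$ is the continuous solution of
\begin{equation}
F=1\ \text{on }[0,1],\qquad xF'(x)=\theta F(x-1)\ \text{for }x>1 .
\label{eq:F}
\end{equation}
This is a delay equation of Buchstab type, and the microscopic parameters enter it only through $\theta$.

The logarithmic slope of the limiting continuum is
\begin{equation}
\theta_C^{\rm loc}(x)=\frac{xF'(x)}{F(x)-1}=\theta+\theta\,\frac{1-[F(x)-F(x-1)]}{F(x)-1}.
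\end{equation}
Since $F$ increases, $xF'\le\theta F$, and so $F(x)\le x^\theta$ for $x\ge1$. If $\theta<1$, it follows that $F'\le\theta$ and
\begin{equation}
\theta_C^{\rm loc}(x)-\theta\ \ge\ \frac{\theta(1-\theta)}{x^\theta-1}>0\qquad(x>1).
\label{eq:bias}
\end{equation}
A least-squares slope on a log-log plot is a positively weighted average of local slopes. Every fixed fitting window in $x>1$ therefore yields $\theta_C^{\rm fit}>\theta_Z$ once $\lambda$ is small enough. The excess decays slowly: for $\theta=0.2$, the local slope is still above $0.30$ two decades above the cutoff.

The excess arises because $C_\lambda$ omits the elastic line. If the line is included, the slope of $Z_{\rm el}+C_\lambda$ is $\theta F(x-1)/F(x)$. By Eq.~\eqref{eq:F}, this lies between $\theta-\theta^2/(x-1)$ and $\theta$. In the same example, the error drops below $5\times10^{-4}$.

A positive separation that persists under changes of the fitting window, as reported in Ref.~\cite{Rahman}, is therefore expected even when the exponents are equal. The same separation occurs for a static cloud with a cutoff. We make no claim about its numerical size in that calculation, where discretization and finite $\Omega/\omega_c$ also contribute.

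\paragraph*{Sub-Ohmic reservoirs: an essential singularity.---}
For $s<1$, set
\begin{equation}
b=\frac{\theta\,\Gamma(s)}{1-s},\qquad
y=[\theta\,\Gamma(s)]^{1/s}\left(\frac{\omega_c}{\Omega}\right)^{(1-s)/s}.
\end{equation}
For every $0<s<1$,
\begin{equation}
\ln Z_{\rm el}\simeq-\frac{\theta}{1-s}\left(\frac{\omega_c}{\lambda}\right)^{1-s},\qquad
\ln C\simeq-\frac{s\,y}{1-s}.
\label{eq:sublog}
\end{equation}
For $1/2<s<1$, these statements sharpen to
\begin{align}
Z_{\rm el}(\lambda)&\simeq R\,\exp[-\theta\,\Gamma(s-1,\lambda/\omega_c)],\label{eq:Zsub}\\
C(\Omega)&\simeq\frac{R\,e^{b}}{\sqrt{2\pi sy}}\exp\!\left[-\frac{s\,y}{1-s}\right],\label{eq:Csub}
\end{align}
with the same $R$ in both lines. Here $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.

The restriction $s>1/2$ in Eq.~\eqref{eq:main} cannot be removed. At $s=1/2$ the remainder grows as a power of $\tau$,
\begin{equation}
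\ln R_0(\tau)\simeq\pi\alpha\theta\,\omega_c(\chi_i+\chi_f)\ln(\omega_c\tau).
\label{eq:half}
\end{equation}
For $s<1/2$ it grows as a stretched exponential,
\begin{equation}
\ln R_0(\tau)\simeq\alpha\theta\,\Gamma(s)^2\omega_c\,(\chi_iI_i+\chi_fI_f)\,(\omega_c\tau)^{1-2s},
\label{eq:deep}
\end{equation}
where
\begin{align}
I_i&=\int_0^\infty[x^{-s}-(1+x)^{-s}]^2\,\dd x,\nonumber\\
I_f&=\int_0^{1/2}[x^{-s}+(1-x)^{-s}]^2\,\dd x .
\end{align}
Both susceptibilities are strictly positive. These divergent factors are an effect of tunnelling and have no counterpart for a static spin.

\paragraph*{Mechanism and physical interpretation.---}
Displace each oscillator by its exact mean value $-mg_k/\omega_k$. Then $H-E$ becomes an operator $K\ge0$ in which the bath couples only to the fluctuation $S=\sigma_z-m$. The initial and final displacements differ. Commuting their difference through the imaginary-time evolution produces the exponential in Eq.~\eqref{eq:fact} and leaves a classical field acting on $S$. At imaginary-time distance $t$ from a switch of the bias, this field is $\pm u(t)$, with
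\begin{equation}
u(t)=\frac{\delta_\lambda}{2}\int_\lambda^\infty\dd\omega\,\frac{J_s(\omega)}{\omega}e^{-\omega t}.
\label{eq:u}
\end{equation}
At $\lambda=0$ it decays as $t^{-s}$. It is not integrable for $s\le1$, so a bound linear in $u$ cannot exclude a change of the exponent.

The Lee--Yang theorem~\cite{LeeYang} supplies a quadratic bound. For every real $w$, and uniformly in the bath,
\begin{equation}
K+wS\ge-\frac{|m|}{|\epsilon|}\,w^2 .
\label{eq:stab}
\end{equation}
The remainder is consequently controlled by $\int u^2\dd t$, without a spectral gap or a small parameter. This integral is finite exactly when $s>1/2$. For $s\le1/2$ the spin follows the slowly decaying field, and its polarization energy $-\chi u^2$ accumulates into Eqs.~\eqref{eq:half} and~\eqref{eq:deep}.

\paragraph*{Thermodynamic consequence: cost of exponential averages.---}
Following Ref.~\cite{Rahman}, consider the estimator $X=e^{-\beta\Omega}$ for the zero-temperature work distribution. A relative standard error $\varepsilon$ requires
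\begin{equation}
N_{\rm samp}=\varepsilon^{-2}\left[\frac{L(2\beta)}{L(\beta)^2}-1\right]
\end{equation}
independent samples. For an Ohmic bath and $\beta\to\infty$,
\begin{equation}
N_{\rm samp}\simeq\frac{1}{\varepsilon^2R}\left(\frac{\beta\omega_c}{2}\right)^\theta .
\end{equation}
The static power law thus survives tunnelling, with the reduced exponent~\eqref{eq:theta}. For every sub-Ohmic bath, $\ln L(\tau)\simeq-b(\omega_c\tau)^{1-s}$, which gives $\ln N_{\rm samp}\simeq(2-2^{1-s})\,b\,(\beta\omega_c)^{1-s}$.

\paragraph*{Conclusion.---}
The leading orthogonality edge of the biased spin-boson model is fixed at every coupling by the change of equilibrium magnetization. For an Ohmic bath, the elastic line and the continuum share one exponent and one amplitude, and an explicit cutoff function describes how their fitted exponents separate. For sub-Ohmic baths the edge is an essential singularity, and for $s\le1/2$ the susceptibilities contribute an additional divergent factor to its Laplace transform.

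These statements concern the cumulative distribution and imaginary time. We have not proved pointwise asymptotics for the density, the decay of the real-time echo, or a rate of convergence in Eq.~\eqref{eq:main}. The results suggest a direct test on finite-bath spectra: fit $Z_{\rm el}+C_\lambda$, and compare its exponent with $2\alpha m^2$ computed in the same ground state.

\clearpage
\onecolumngrid
\section*{Supplemental Material: Derivation of the finite-tunnelling edge}

Sections A--C establish three estimates for a single Hamiltonian. Section D uses them to prove Eq.~\eqref{eq:main}, and Sec.~E derives the threshold laws. Section F treats the remainder for $s\le1/2$. Section G covers logarithmic meshes and zero bias.

We set $\omega_c=1$. Conjugation by $\sigma_z$ allows us to take $\Delta<0$. The one-boson space is $L^2(\rho)$ with $\rho(\dd\omega)=\frac12J_s(\omega)\dd\omega$, so the coupling function is $g=\mathbf 1_{\omega\ge\lambda}$, and $\int(1+\omega^{-1})\dd\rho<\infty$. We denote the free bath Hamiltonian by $H_B$, and write $\phi(g)=a(g)+a^\dagger(g)$ and $D(f)=e^{a^\dagger(f)-a(f)}$. The unnormalized coherent states $|\sigma,h\rangle=e^{a^\dagger(h)}|\sigma,0\rangle$ span a dense subspace. Norms of functions of time are $L^2$ norms.

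Two standard facts are used. First, for $\lambda>0$ we have $g/\omega\in L^2(\rho)$, and a ground state then exists at any coupling~\cite{Gerard}. Second, in the oscillator position representation the semigroups below are positivity improving: they are so within each spin sector, and tunnelling connects the sectors with a positive amplitude. A ground state, when it exists, is therefore unique and can be chosen strictly positive~\cite{RS}. In particular, it has a positive overlap with $|o\rangle\equiv|{\uparrow},0\rangle$.

\subsection*{A. Quadratic stability of the ground-state energy}

Let $\lambda>0$ and $|+\rangle=|{\uparrow},0\rangle+|{\downarrow},0\rangle$. Then $-E_\lambda=\lim_{T\to\infty}T^{-1}\ln\langle+|e^{-TH}|+\rangle$. Apply the Trotter formula with $n$ steps and integrate out the bath~\cite{Spohn}. Up to a factor independent of $\epsilon$, the approximant is an Ising partition function,
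\begin{equation}
\mathcal Z(\epsilon)=\sum_{\sigma_1,\dots,\sigma_n}\exp\Big[\sum_{k<l}J_{kl}\sigma_k\sigma_l-\frac{\epsilon T}{2n}\sum_k\sigma_k\Big],\qquad J_{kl}\ge0 .
\end{equation}
By the Lee--Yang theorem, all its zeros are purely imaginary. It is even and of exponential type, so Hadamard's theorem gives $\mathcal Z(\epsilon)=\mathcal Z(0)\prod_k(1+\epsilon^2/\zeta_k^2)$ with real $\zeta_k$. The use of this product to obtain inequalities is due to Newman~\cite{Newman}.

It follows that $\ln\mathcal Z$ is concave as a function of $\epsilon^2$. Moreover, the magnetization of the approximant is $-4T^{-1}\sum_k\epsilon/(\epsilon^2+\zeta_k^2)$. Its modulus is at most $1$ for real $\epsilon$. It is then at most $\sqrt2$ for $|\arg\epsilon|<\pi/4$, since $|\epsilon^2+\zeta_k^2|\ge(|\epsilon|^2+\zeta_k^2)/\sqrt2$ in that sector. Passing to the limit and using Vitali's theorem, we find that $E_\lambda$ is convex in $\epsilon^2$ and analytic in the sector, with $|m_\lambda|\le\sqrt2$ there.

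Using the soft-mode vacuum as a trial state, and completing the square in the soft modes, gives
\begin{equation}
0\le E_\lambda(\epsilon)-E_0(\epsilon)\le\int_0^\lambda\frac{\dd\rho}{\omega}=O(\lambda^s).
\end{equation}
Convexity and analyticity therefore extend to $\lambda=0$. On a compact interval of nonzero biases, Cauchy's estimates bound each derivative of $G=E_\lambda-E_0$ uniformly in $\lambda$. The interpolation inequality $\|G'\|_\infty\le c_n(\|G\|_\infty^{1-1/n}\|G^{(n)}\|_\infty^{1/n}+\|G\|_\infty)$ then gives
\begin{equation}
m_\lambda(\epsilon)-m_0(\epsilon)=O(\lambda^{s'})\qquad\text{for every }s'<s .
\label{eq:mrate}
\end{equation}

A convex function lies above its tangent. In the variable $\epsilon^2$, this reads
\begin{equation}
\mathcal E(w)\equiv E(\epsilon+2w)-E(\epsilon)-mw\ \ge\ \frac{m}{\epsilon}w^2\ \ge\ -\kappa w^2\qquad(w\in\mathbb R),
\label{eq:Ew}
\end{equation}
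where $m/\epsilon\le0$ and $\kappa$ is any upper bound for $1/|\epsilon|$ over the biases considered. Analyticity also gives $\mathcal E(w)=-\chi w^2+O(w^3)$.

Finally, $|m|$ is nondecreasing in each $J_{kl}$ by Griffiths' inequality~\cite{Griffiths}. Comparison with the isolated spin gives $|m|\ge|\epsilon|/\sqrt{\epsilon^2+\Delta^2}$, which is the lower bound in Eq.~\eqref{eq:bounds}.

\subsection*{B. Ground states in the displaced frame}

Put $S=\sigma_z-m$ and $\Lambda=\int_\lambda^\infty\dd\rho/\omega$, and define
\begin{equation}
K=\Big(\frac{\epsilon}{2}-2m\Lambda\Big)\sigma_z+\frac{\Delta}{2}\sigma_x+H_B+S\phi(g)+m^2\Lambda-E .
\label{eq:K}
\end{equation}
For $\lambda>0$, $K=D(mg/\omega)(H-E)D(mg/\omega)^\dagger$. Its normalized ground state is $\Phi=D(mg/\omega)\Psi$, and $K+wS\ge\mathcal E(w)$.

Equation~\eqref{eq:K} also makes sense at $\lambda=0$. If $(\epsilon_n,\lambda_n)\to(\epsilon,0)$ with $\epsilon\ne0$, then $K_n\to K$ strongly on the common domain of $H_B$. Hence the inequality $K+wS\ge\mathcal E(w)$ persists at $\lambda=0$, and $e^{-tK_n}\to e^{-tK}$ strongly. Together with Eq.~\eqref{eq:Ew}, this proves Eq.~\eqref{eq:stab}.

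We now show that $K$ has a zero-energy ground state $\Phi$ at $\lambda=0$, and that
\begin{equation}
\Phi_n\to\Phi\ \text{ in norm},\qquad e^{-t_nK_n}\to|\Phi\rangle\langle\Phi|\ \text{ strongly, for every sequence } t_n\to\infty .
\label{eq:conv}
\end{equation}
The route from a susceptibility bound to compactness follows the treatment of the unbiased model in Ref.~\cite{HHS}. Displaced frames have long been used to restore ground states in infrared-singular models~\cite{Arai}.

Evaluating $K+wS\ge-\kappa w^2$ in a ground state gives $\langle S\rangle=0$. Next let $\eta=(K+\omega)^{-1}S\Phi$. The expectation of $K+wS$ in $\Phi-w\eta$ is $-w^2(\langle\eta|K|\eta\rangle+2\omega\|\eta\|^2)+O(w^3)$. Comparison with $\mathcal E(w)$ gives
\begin{equation}
2\omega\,\|(K+\omega)^{-1}S\Phi\|^2\le\chi\le\kappa .
\label{eq:res}
\end{equation}

Take $\lambda_n>0$. Commuting an annihilation operator through $K_n$ gives the pull-through formula
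\begin{equation}
a(\omega)\Phi_n=-g(\omega)(K_n+\omega)^{-1}S_n\Phi_n .
\end{equation}
By Eq.~\eqref{eq:res}, the mean number of bosons below a frequency $\omega_0$ is at most $\frac{\kappa}{2}\int_0^{\omega_0}\dd\rho/\omega$. The total mean number is thus uniformly bounded, and the soft part is uniformly small for small $\omega_0$.

For $\omega,\omega'\ge\omega_0>\lambda_n$, the same formula gives $\|a(\omega)\Phi_n-a(\omega')\Phi_n\|\le2|1/\omega-1/\omega'|$. Divide $[\omega_0,\infty)$ into finitely many intervals on which $1/\omega$ varies little, and let $\mathcal V$ be the span of their indicator functions. The mean number of bosons in $\mathcal V^\perp$ is the squared $L^2(\rho)$ distance of $\omega\mapsto a(\omega)\Phi_n$ from the corresponding step functions. It can therefore be made arbitrarily small, uniformly for large $n$.

Consequently, the $\Phi_n$ lie arbitrarily close to a finite-dimensional space, namely that of states with boundedly many bosons, all in $\mathcal V$. The sequence is precompact. Every limit point is normalized, nonnegative, and invariant under $e^{-tK}$, so uniqueness gives the first part of Eq.~\eqref{eq:conv}. A diagonal argument extends it to sequences with $\lambda_n=0$.

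For the second part, let $\Pi_n=|\Phi_n\rangle\langle\Phi_n|$. If $t_n\ge t$, then $\|(e^{-t_nK_n}-\Pi_n)\psi\|\le\|(e^{-tK_n}-\Pi_n)\psi\|$. Let $n\to\infty$ and then $t\to\infty$.

At $\lambda=0$, strict positivity of $\Phi$ gives $|m|<1$, which completes Eq.~\eqref{eq:bounds}. It also gives $S\Phi\ne0$, so $\chi>0$ by Eq.~\eqref{eq:res}. Thus $m$ decreases strictly on each half-line and has the sign opposite to $\epsilon$. Hence $\theta>0$.

\subsection*{C. Evolution in a square-integrable field}

Let $U_T[w]$ be the solution at time $T$ of $\partial_tU=-[K+w(t)S]U$ with $U(0)=1$. It is given by a norm-convergent Dyson series and is entire in the complex field $w$. For a step function $w$, we apply Eq.~\eqref{eq:Ew} to the Hermitian part of the generator on each step. Approximation then gives, for all $w\in L^2$,
\begin{equation}
\|U_T[w]\|\le\exp\Big[-\int_0^T\mathcal E(\mathrm{Re}\,w)\,\dd t\Big]\le e^{\kappa\|w\|^2}.
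\label{eq:Ubound}
\end{equation}
If $d=\|w'-w\|\le1$, the Schwarz lemma applied to $z\mapsto U_T[w+z(w'-w)/d]-U_T[w]$ on the unit disk yields
\begin{equation}
\|U_T[w']-U_T[w]\|\le2e^{\kappa(\|w\|+1)^2}\|w'-w\| .
\label{eq:Lip}
\end{equation}
The constants are independent of $T$ and $\lambda$.

For $v\in L^2(0,\infty)$, define a vector $\Phi[v]$ by the strong limit
\begin{equation}
U_T[v(T-\cdot)]\to|\Phi[v]\rangle\langle\Phi|\qquad(T\to\infty).
\label{eq:dressed}
\end{equation}
If $v$ is supported in $[0,T_0]$, the left side equals $U_{T_0}[v(T_0-\cdot)]e^{-(T-T_0)K}$, so the limit exists. Equation~\eqref{eq:Lip} extends it to all $v$, and $\Phi[v]$ inherits the bounds~\eqref{eq:Ubound} and~\eqref{eq:Lip}. For fixed $T$, the Dyson series converges strongly as $\lambda\to0$. The same truncation therefore shows that $\Phi[v]$ is norm continuous as $\lambda\to0$.

We also need the representation obtained by expanding in spin flips. With $B(t)=\int_\lambda^\infty e^{-\omega|t|}\dd\rho$ and $S(t)=\sigma(t)-m$, it reads
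\begin{equation}
U_T[w]\,|\sigma,h\rangle=\int\dd\mu\,\exp\Big[-\int_0^T\!S(t)\big(w(t)+\langle g,e^{-\omega t}h\rangle\big)\dd t+\frac12\int_0^T\!\!\int_0^T\!B(t-t')S(t)S(t')\,\dd t\,\dd t'\Big]\,|\sigma(T),h_T\rangle ,
\label{eq:path}
\end{equation}
where
\begin{equation}
h_T=e^{-\omega T}h-\int_0^TS(t)\,e^{-\omega(T-t)}g\,\dd t .
\label{eq:hT}
\end{equation}
Here $\mu$ is the finite positive measure on paths starting at $\sigma$ that is generated by the pure spin terms of Eq.~\eqref{eq:K}. Each flip has weight $|\Delta|\dd t/2$. To verify the formula, fix a path. A vector $c(t)|\sigma(t),h_t\rangle$ then solves the bath evolution if $\dot h_t=-\omega h_t-Sg$ and $\dot c=-S(w+\langle g,h_t\rangle)c$.

\subsection*{D. Factorization and convergence of the remainder}

Let $\lambda>0$, $f=\delta_\lambda g/\omega$, and $f_\tau=e^{-\omega\tau}f$. Then $u(t)=\langle g,f_t\rangle$ and
\begin{equation}
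L_\lambda(\tau)=\langle\Phi_i|D(f)^\dagger e^{-\tau K_f}D(f)|\Phi_i\rangle .
\end{equation}
Define the fields
\begin{equation}
w_\tau(t)=u(t)+u(\tau-t)\quad(0\le t\le\tau),\qquad v_\tau(t)=u(t+\tau)-u(t)\quad(t\ge0).
\end{equation}
We have $D(f)|\sigma,h\rangle=e^{-\|f\|^2/2-\langle f,h\rangle}|\sigma,h+f\rangle$. In a matrix element of Eq.~\eqref{eq:path}, shifting the ket by $f$ adds the field $u(t)$, and shifting the bra adds $u(\tau-t)$. Collecting the path-independent factors gives
\begin{equation}
\langle\sigma',h'|D(f)^\dagger e^{-\tau K_f}D(f)|\sigma,h\rangle
=e^{-\langle f,f-f_\tau\rangle}\,e^{\langle f_\tau-f,h\rangle+\langle h',f_\tau-f\rangle}\,\langle\sigma',h'|U^f_\tau[w_\tau]|\sigma,h\rangle .
\label{eq:key}
\end{equation}
The first factor on the right is the exponential in Eq.~\eqref{eq:fact}.

Now take $e^{-TK_i}|o\rangle$ as both ket and bra, and expand it in coherent states using Eq.~\eqref{eq:path}. By Eq.~\eqref{eq:hT}, the factor $e^{\langle f_\tau-f,h_T\rangle}$ equals $\exp[-\int_0^TS_i(t)v_\tau(T-t)\dd t]$. It therefore replaces $e^{-TK_i}$ by $U^i_T[v_\tau(T-\cdot)]$. Letting $T\to\infty$ with Eq.~\eqref{eq:dressed} and dividing by $\langle\Phi_i|o\rangle^2$, we obtain the exact formula
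\begin{equation}
R_\lambda(\tau)=\mathcal R[v_\tau,w_\tau],\qquad
\mathcal R[v,w]\equiv\langle\Phi_i[v]|\,U^f_\tau[w]\,|\Phi_i[v]\rangle .
\label{eq:Rexact}
\end{equation}
For fixed $\tau$, both fields converge in $L^2$ as $\lambda\to0$, for every $s>0$. Hence $L_\lambda(\tau)$ converges, and Eqs.~\eqref{eq:fact} and~\eqref{eq:Rexact} hold at $\lambda=0$. Since $\langle\Omega\rangle\le|\epsilon_f-\epsilon_i|$, the $P_\lambda$ converge weakly to a probability distribution.

\emph{Two-sided bound.} For real fields, Eq.~\eqref{eq:path} expresses $\mathcal R$ as a limit of integrals, against positive measures, of exponentials linear in $(v,w)$. The Cauchy--Schwarz inequality gives
\begin{equation}
\mathcal R[v,w]\,\mathcal R[-v,-w]\ge\mathcal R[0,0]^2\ge\langle\Phi_f|\Phi_i\rangle^4 .
\label{eq:CS}
\end{equation}
By Sec.~B, the last overlap has a strictly positive limit as $\lambda\to0$. Since $u$ has constant sign and decreasing modulus, $\|v_\tau\|^2\le\int_0^\tau u^2$ and $\|w_\tau\|^2\le4\int_0^\tau u^2$. Equations~\eqref{eq:Ubound} and~\eqref{eq:CS} now give
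\begin{equation}
|\ln R_\lambda(\tau)|\le\mathrm{const}+6\kappa\int_0^\tau u(t)^2\,\dd t
\label{eq:twosided}
\end{equation}
for all $s>0$, all $\tau\le\infty$, and all sufficiently small $\lambda\ge0$.

\emph{Joint limit.} Let $s>1/2$. As $\lambda\to0$, $u$ converges in $L^2(0,\infty)$ to
\begin{equation}
u_0(t)=\tfrac12\alpha\,\delta_0\,\Gamma(s)(1+t)^{-s}.
\label{eq:u0}
\end{equation}
Let $u^T=u_0\mathbf 1_{[0,T]}$ and $\tau>2T$. In Eq.~\eqref{eq:Rexact}, replace $v_\tau$ by $-u^T$ and $w_\tau$ by $u^T(t)+u^T(\tau-t)$. By Eq.~\eqref{eq:Lip}, the error is $O(\|u-u^T\|)$, uniformly in $\tau$, $T$, and $\lambda$. With $V=U^f_T[u^T]$, the modified expression is
\begin{equation}
\langle\Phi_i[-u^T]|\,V^\dagger e^{-(\tau-2T)K_f}V\,|\Phi_i[-u^T]\rangle .
\end{equation}
Since $V^\dagger\Phi_f=\Phi_f[u^T]$, Eq.~\eqref{eq:conv} shows that this tends to $|\langle\Phi_f[u^T]|\Phi_i[-u^T]\rangle|^2$ along any sequence with $\lambda\to0$ and $\tau\to\infty$. Finally let $T\to\infty$. This proves Eq.~\eqref{eq:main}, with
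\begin{equation}
R=\big|\langle\Phi_f[u_0]\,|\,\Phi_i[-u_0]\rangle\big|^2 .
\label{eq:R}
\end{equation}
Equation~\eqref{eq:twosided} shows that $R>0$.

\emph{Complex time.} For $z=\tau e^{i\varphi}$ with $|\varphi|<\pi/2$, repeat the derivation with $K_f$ replaced by $e^{i\varphi}K_f$. The middle generator becomes $e^{i\varphi}(K_f+wS_f)$, with $w(t)=u(te^{i\varphi})+u(z-te^{i\varphi})$. Its Hermitian part is at least $-\kappa|w|^2/\cos\varphi$. The outer field becomes $u(t+z)-u(t)$ in the ket and its complex conjugate in the bra. Since $|u(z)|\le|u(\mathrm{Re}\,z)|$,
\begin{equation}
|R_\lambda(z)|\le\exp\big[\kappa\|u\|^2(8+4/\cos^2\varphi)\big].
\end{equation}
For $s>1/2$ this bound passes to $\lambda=0$. Vitali's theorem and Eq.~\eqref{eq:main} then imply
\begin{equation}
R_0(\tau z)\to R\quad(\tau\to\infty),\qquad\text{locally uniformly in }\mathrm{Re}\,z>0 .
\label{eq:sector}
\end{equation}

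\subsection*{E. Extraction of the threshold laws}

\emph{Elastic weight.} With $\theta_\lambda=\alpha\delta_\lambda^2/2$, Eq.~\eqref{eq:fact} gives $Z_{\rm el}=R_\lambda(\infty)\exp[-\theta_\lambda\Gamma(s-1,\lambda)]$. For $s>1/2$, Eq.~\eqref{eq:mrate} implies $(\theta_\lambda-\theta)\Gamma(s-1,\lambda)\to0$. This proves Eq.~\eqref{eq:Zsub}. It also proves Eq.~\eqref{eq:Zohm}, because $\Gamma(0,\lambda)=-\ln\lambda-\gamma_E+o(1)$.

For any $0<s<1$, Minkowski's inequality gives $\|u\|\le|\delta_\lambda|\int_\lambda^\infty\omega^{-3/2}\dd\rho$, so $\|u\|^2=o(\lambda^{s-1})$. The first part of Eq.~\eqref{eq:sublog} then follows from Eq.~\eqref{eq:twosided}.

\emph{Ohmic continuum.} At $\lambda=0$, $L(\tau)=R_0(\tau)(1+\tau)^{-\theta}\simeq R\tau^{-\theta}$. By Karamata's Tauberian theorem~\cite{Feller}, this is equivalent to Eq.~\eqref{eq:Cohm}.

At finite cutoff and fixed $p>0$,
\begin{equation}
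\frac{L_\lambda(p/\lambda)}{Z_{\rm el}(\lambda)}=\frac{R_\lambda(p/\lambda)}{R_\lambda(\infty)}\exp\Big[\theta_\lambda\int_1^\infty e^{-(p+\lambda)x}\frac{\dd x}{x}\Big]\ \to\ \exp\Big[\theta\int_1^\infty e^{-px}\frac{\dd x}{x}\Big].
\end{equation}
Expanding the exponential shows that the limit is the Laplace transform of a measure $\dd F$ with a unit atom at zero and a density on $[1,\infty)$. Differentiating in $p$ gives $xF'(x)=\theta F(x-1)$. Convergence of Laplace transforms of positive measures implies convergence of their distribution functions at continuity points~\cite{Feller}. This proves Eq.~\eqref{eq:scaling}, and monotonicity makes the convergence locally uniform.

\emph{Sub-Ohmic continuum.} Put $\nu=1-s$, so that
\begin{equation}
L(z)=R_0(z)\exp\{-b[(1+z)^\nu-1]\}.
\end{equation}
Equation~\eqref{eq:twosided} gives $\ln R_0(\tau)=o(\tau^\nu)$. De Bruijn's Tauberian theorem~\cite{BGT} states that $-\ln L(\tau)\simeq b\tau^\nu$ is equivalent to $-\ln C(\Omega)\simeq s\,\nu^{\nu/s}b^{1/s}\Omega^{-\nu/s}$. This is the second part of Eq.~\eqref{eq:sublog}.

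For the prefactor, let $1/2<s<1$. Choose $\tau$ by $b\nu\tau^{\nu-1}=\Omega$, so that $\tau\Omega=y$. With $k(Y)=e^Y\mathbf 1_{Y<0}$,
\begin{equation}
C(\Omega)=e^y\int k(\tau\Omega'-y)\,e^{-\tau\Omega'}P(\dd\Omega').
\end{equation}
There are integrable functions $k_-\le k\le k_+$ with compactly supported Fourier transforms and with $\int(k_+-k_-)$ arbitrarily small~\cite{GV}. Write $k_\pm(Y)=(2\pi)^{-1}\int\hat k_\pm(t)e^{-itY}\dd t$. By Eq.~\eqref{eq:sector}, the resulting upper and lower bounds on $C$ are
\begin{equation}
\frac{e^y}{2\pi}\int\hat k_\pm(t)\,e^{ity}L\big(\tau(1+it)\big)\dd t
=\frac{Re^b}{2\pi}\int\hat k_\pm(t)\,e^{y[1+it-(1+it)^\nu/\nu]}\,[1+o(1)]\,\dd t ,
\end{equation}
where the error is uniform on the support of $\hat k_\pm$. The bracket in the exponent equals $-s/\nu-st^2/2+O(t^3)$, and $\mathrm{Re}(1+it)^\nu>1$ for $t\ne0$. Laplace's method therefore gives $[\hat k_\pm(0)+o(1)]\,Re^b(2\pi sy)^{-1/2}e^{-sy/\nu}$. Since $\hat k_\pm(0)$ can be taken arbitrarily close to $\int k=1$, Eq.~\eqref{eq:Csub} follows.

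\subsection*{F. Susceptibility correction for $s\le1/2$}

In this section $\lambda=0$ and $0<s\le1/2$. We prove
\begin{equation}
\ln R_0(\tau)\simeq Q(\tau)\equiv2\chi_i\|v_\tau\|^2+\chi_f\|w_\tau\|^2 .
\label{eq:Q}
\end{equation}
Since $u_0^2=\frac12\alpha\theta\,\Gamma(s)^2(1+t)^{-2s}$, this gives Eqs.~\eqref{eq:half} and~\eqref{eq:deep}.

\emph{Upper bound.} Use the first inequality in Eq.~\eqref{eq:Ubound} with $-\mathcal E(w)\le\chi w^2+\mathrm{const}\,|w|^3$. The fields are bounded, they tend to zero away from the switching times, and $Q\to\infty$. The cubic terms are therefore $o(Q)$.

\emph{Slow fields.} The lower bound needs the following limit. For real $Y\in L^2(0,1)$,
\begin{equation}
U_\ell\big[\ell^{-1/2}Y(\cdot/\ell)\big]\to e^{\chi\|Y\|^2}|\Phi\rangle\langle\Phi|\quad\text{strongly as }\ell\to\infty .
\label{eq:slow}
\end{equation}
By Eq.~\eqref{eq:Lip}, it suffices to treat step functions, and hence a single step of height $w=Y_0/\sqrt\ell$ and duration $t=x\ell$.

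At positive cutoff, $K+wS=\mathcal E(w)+D(f)^\dagger K'D(f)$. Here $K'$ belongs to the bias $\epsilon+2w$, and $f=[m(\epsilon+2w)-m(\epsilon)]g/\omega$. Equation~\eqref{eq:key} thus gives the coherent-state matrix elements of $e^{-t(K+wS)}$, and the resulting identity passes to $\lambda=0$.

The magnetization jump is now $O(\ell^{-1/2})$. Hence $\|f-f_t\|^2\le\langle f,f-f_t\rangle=O(\ell^{-s})$, and the field in Eq.~\eqref{eq:key} tends to zero in $L^2$. Also $-t\mathcal E(w)\to\chi xY_0^2$. Equations~\eqref{eq:conv} and~\eqref{eq:Lip} give convergence of the matrix elements to those of $e^{\chi xY_0^2}|\Phi\rangle\langle\Phi|$. The operators are uniformly bounded and self-adjoint, and the same argument at time $2t$ applies to their squares. The convergence is therefore strong, which proves Eq.~\eqref{eq:slow}. By Eq.~\eqref{eq:Lip}, it is uniform for $Y$ in a precompact set.

\emph{Lower bound.} By Eqs.~\eqref{eq:path} and~\eqref{eq:Rexact}, $\langle\Phi_i|o\rangle^2R_0(\tau)$ is the $T\to\infty$ limit of a positive path integral on $[-T,\tau+T]$. Its weight is $\exp(-\int jS+\frac12\iint BSS)$. On $[0,\tau]$, $S=\sigma-m_f$ and the field is $j=w_\tau$. Outside, $S=\sigma-m_i$, and $j$ is $v_\tau$ evaluated at the distance from $[0,\tau]$.

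Fix $A,M,t_0\ge1$. Cut the time axis at $0$, $\tau/2$, and $\tau$. Moving away from the switching times, divide each of the four pieces into blocks $I$ with $\int_Ij^2=M$, leaving at most one incomplete block per piece. The number of blocks is $N\le\|j\|^2/M+4$. Below, $c$ denotes constants independent of $A,M,t_0,T,\tau$.

Restrict the paths to $\sigma={\uparrow}$ at all block ends, and apply Jensen's inequality to the interaction between blocks. The logarithm of the path integral is then at least
\begin{equation}
\sum_I\ln\mathcal A_I+\sum_{I<I'}\int_I\!\dd t\int_{I'}\!\dd t'\,B(t-t')\,\bar S(t)\bar S(t') .
\label{eq:blocks}
\end{equation}
Here $\mathcal A_I=\langle o|U[j|_I]|o\rangle$, and $\bar S$ is the mean of $S$ in the normalized measure of an isolated block.

The argument leading to Eq.~\eqref{eq:CS} gives $\ln\mathcal A_I\ge-cM$ for every block. If $\bar S|_I\ne0$, add to $j|_I$ the field $-\sqrt M\,\bar S/\|\bar S|_I\|$. By Jensen's inequality, this raises $\ln\mathcal A_I$ by at least $\sqrt M\|\bar S|_I\|$. By Eq.~\eqref{eq:Ubound}, the result is at most $4\kappa M$. Hence $\|\bar S|_I\|^2\le cM$.

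In the second sum of Eq.~\eqref{eq:blocks}, pairs with $|t-t'|\le t_0$ straddle a block end, and $|\bar S|\le2$. For the remaining pairs we use Young's convolution inequality. The modulus of this sum is thus at most
\begin{equation}
N\Big[4\int_0^{t_0}tB(t)\,\dd t+cM\int_{t_0}^\infty B(t)\,\dd t\Big].
\label{eq:inter}
\end{equation}
The kernel $B(t)\propto(1+|t|)^{-1-s}$ is integrable.

It remains to evaluate $\mathcal A_I$ on most blocks. Let $t$ denote the distance to the nearest switching time. The region $t>A\tau$ contributes at most $cQ/A$ to $\int j^2$, so it meets at most $cQ/(AM)+4$ blocks. For $t\le A\tau$, $j^2$ lies between two positive multiples of $(1+t)^{-2s}$, with constants that may depend on $A$.

Because $2s\le1$, the condition $\int_Ij^2=M$ bounds the ratio of the values of $1+t$ at the two ends of a block in this region. The bound depends on $A$ and $M$ but not on $\tau$. The profiles $Y$ obtained by rescaling the complete blocks as in Eq.~\eqref{eq:slow} are therefore uniformly bounded. They are also monotone, so they form a precompact subset of $L^2(0,1)$.

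Since $j$ decays with $t$, the number of blocks shorter than any fixed length is bounded independently of $\tau$. Equation~\eqref{eq:slow} then gives $\ln\mathcal A_I\ge\chi_IM-c$ for all but boundedly many blocks in $t\le A\tau$. Here $\chi_I$ is $\chi_f$ inside $[0,\tau]$ and $\chi_i$ outside.

Combining these estimates with Eqs.~\eqref{eq:blocks} and~\eqref{eq:inter} yields
\begin{equation}
\liminf_{\tau\to\infty}\frac{\ln R_0(\tau)}{Q(\tau)}\ge1-c\Big[\frac1A+\frac1M\Big(1+\int_0^{t_0}tB\,\dd t\Big)+\int_{t_0}^\infty B\,\dd t\Big].
\end{equation}
Letting $A,M\to\infty$ and then $t_0\to\infty$ proves Eq.~\eqref{eq:Q}.

\subsection*{G. Logarithmic meshes and zero bias}

The proof of Eq.~\eqref{eq:main} also applies to a fixed infinite Ohmic mesh, with $\omega_k=\omega_0e^{-kd}$ and $g_k^2=\frac12J_1(\omega_k)\omega_kd$ for $k\ge0$. Only finitely many modes are coupled at $\lambda>0$, so a ground state exists. In addition, $\int_0^\lambda\dd\rho/\omega=O(\lambda)$ and $u_0(t)=O(1/t)$.

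The mode sums differ from the Ohmic integrals by $O(1)$. Thus $Z_{\rm el}/\lambda^\theta$ and $\tau^\theta L(\tau)$ stay between positive constants, with $\theta$ computed from the magnetizations of the discretized model. The inequalities $C(\Omega)\le e\,L(1/\Omega)$ and $C(M/\tau)\ge L(\tau)-e^{-M/2}L(\tau/2)$, with $M$ large, give the same conclusion for $C(\Omega)/\Omega^\theta$. Logarithmic discretization therefore preserves $\theta_C=\theta_Z$.

Finally, one bias may vanish if the zero-bias susceptibility $\kappa_0=\sup_{\epsilon>0}|m_0(\epsilon)|/\epsilon$ is finite. Griffiths' inequality gives $|m_\lambda(\epsilon)|\le|m_0(\epsilon)|\le\kappa_0|\epsilon|$. Integration then gives $\mathcal E(w)\ge-\kappa_0w^2$ at $\epsilon=0$, where $m=0$ for all $\lambda$. This replaces Eq.~\eqref{eq:Ew} and supplies the bound $\kappa_0$ in Eq.~\eqref{eq:res}, so the conclusions of Secs.~B--E remain valid. A quench to zero bias then has $\theta=\alpha m_i^2/2$. For a large initial bias, this approaches the value $\alpha/2$ of Ref.~\cite{Nghiem}.

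\end{document}
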